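\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\DT}{\mathrm{DT}}
\newcommand{\Rel}{\mathrm{Rel}}

\title{Short proofs of bounds on the number of inputs\\ of a Boolean function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Wellens' bounds on the number of relevant variables of a Boolean function in terms of its degree, its certificate complexity and, for monotone functions, its sensitivity and decision tree depth. The argument for degree needs no block sensitivity, approximation theory or computer calculation, and it lowers the bound from $4.394\cdot 2^{d}$ to $3\cdot 2^{d}$.
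\end{abstract}

\section{Introduction}

How many variables can a Boolean function depend on, if it is simple in some other respect? Write $n(f)$ for the number of relevant variables of $f$. Simon \cite{Simon} showed in 1983 that $n(f)\le s(f)4^{s(f)}$, where $s(f)$ is the sensitivity, and Nisan and Szegedy \cite{NS} later obtained
\begin{equation}\label{eq:NS}
n(f)\le \deg(f)\cdot 2^{\deg(f)-1}.
\end{equation}
Chiarelli, Hatami and Saks \cite{CHS} found the correct order of magnitude by proving $n(f)\le 6.614\cdot 2^{\deg(f)}$. Wellens \cite{Wellens} reduced their constant to $4.394$ and extended their method to other complexity measures. His main result, Theorem~1.1 of \cite{Wellens}, is the following statement with $4.394$ in place of $3$ and $1.325$ in place of $\frac54$.

\begin{theorem}\label{main}
Every Boolean function $f$ satisfies
\begin{align}
n(f)&\le 3\cdot 2^{\deg(f)},\label{eq:deg}\\
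n(f)&\le \tfrac12\cdot 4^{C(f)}.\label{eq:cert}
\end{align}
If $f$ is monotone, then also
\begin{equation}\label{eq:mon}
n(f)\le\min\left\{\tfrac54\cdot 2^{\deg(f)},\ \ \tfrac12\cdot 4^{s(f)},\ \ \tfrac14\cdot 2^{\DT(f)}+2\right\}.
\end{equation}
\end{theorem}

As far as we know, $4.394$ was the best constant available in (\ref{eq:deg}); see \cite{Val} for a recent account. The constant cannot go below $\frac32$, because there are functions of degree $d$ with $3\cdot 2^{d-1}-2$ relevant variables. These are due to Tarannikov \cite{Tar} (see \cite{Krotov}) and were found again in \cite{CHS}.

The hard part of Wellens' theorem is the bound in terms of degree. The proofs in \cite{CHS} and \cite{Wellens}, like the $q$-ary version in \cite{Val}, give each variable a weight and control the total weight by fixing variables. They limit the number of variables to be fixed by comparing block sensitivity with degree, which rests on Markov's inequality for polynomials. To reach $4.394$, Wellens inducts on both measures at once, solves linear programs for the degrees up to $14$, proves a new general bound on block sensitivity, and evaluates the resulting recursion numerically up to degree $30$.

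We keep the weights of \cite{CHS} and replace everything else with one observation: \emph{if $M$ is a monomial of top degree, then every relevant variable shares a monomial with some variable of $M$.} By Parseval's identity, a function of large total weight must then have an influential variable in $M$ (Lemma~\ref{key}). Fixing that one variable and inducting gives (\ref{eq:deg}).

For (\ref{eq:cert}) we use no weights, and instead count disjoint subcubes by a method of Tuza \cite{Tuza}. The proofs of the monotone bounds stay closer to \cite{Wellens}. For degree, we replace a numerical recursion by a series that can be summed by hand. For decision tree depth, we only shorten Wellens' argument. His inequality between block sensitivity and degree is a separate theorem, which we neither use nor reprove.

\medskip
\noindent\textbf{Organization:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bounds} outlines the method and then proves Theorem~\ref{main} one measure at a time, with the details for decision trees in the Appendix. Section~\ref{sec:open} lists some remaining questions.

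\section{Preliminaries}\label{sec:prelim}

We take Boolean functions to be maps $f:\{\pm1\}^n\to\{\pm1\}$; passing to $\{0,1\}$ changes none of the measures below. Monotone means nondecreasing in each coordinate. All probabilities and expectations are uniform.

Let $x^i$ be $x$ with coordinate $i$ negated. The function $f$ is \emph{sensitive} to $i$ at $x$ if $f(x)\ne f(x^i)$, and $i$ is \emph{relevant} if this happens for some $x$. The relevant coordinates form the set $\Rel(f)$, of size $n(f)$. For $\alpha\in\{\pm1\}^H$, the restriction $f_\alpha$ is obtained by substituting $\alpha$ for the variables in $H$. We regard it as a function on the whole cube that ignores those variables, and write $f_{j=b}$ when only $x_j$ is fixed.

\subsection{Complexity measures}

Each $g:\{\pm1\}^n\to\mathbb{R}$ has a unique expansion $g(x)=\sum_{S\subseteq[n]}\hat g(S)\prod_{i\in S}x_i$. If $g\neq0$, its \textbf{degree} $\deg(g)$ is the largest size of a set $S$ with $\hat g(S)\ne0$, and such a set of largest size is a \emph{maxonomial}. We use the following observation of Nisan and Smolensky (see \cite{BdW}).

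\begin{fact}\label{survive}
Let $M$ be a maxonomial of a nonconstant function $f$. Fixing variables outside $M$ does not change the coefficient $\hat f(M)$, and so cannot make $f$ constant.
\end{fact}

\begin{proof}
Only monomials containing $M$ contribute to the new coefficient, and $M$ itself is the only one.
\end{proof}

The \textbf{sensitivity} $s(f)$ is the largest number of coordinates to which $f$ is sensitive at a single point. A \emph{certificate} for $f$ at $x$ is a set $A\subseteq[n]$ such that $f(y)=f(x)$ whenever $y$ agrees with $x$ on $A$. The \textbf{certificate complexity} $C(f)$ is the least $c$ such that every point has a certificate of size at most $c$. The \textbf{decision tree depth} $\DT(f)$ is the least number of adaptive queries to the variables that always suffices to evaluate $f$.

\subsection{Fourier influence}

The derivative of a real function $g$ in direction $i$ is
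\[
\partial_i g:=\frac{g_{i=1}-g_{i=-1}}{2}=\sum_{S\ni i}\hat g(S)\prod_{j\in S\setminus\{i\}}x_j .
\]
For Boolean $f$ it takes values in $\{0,\pm1\}$, and is nonzero exactly where $f$ is sensitive to $i$. The \emph{influence} of $i$ is $\Inf_i[f]:=\Pr[\partial_if\ne0]$, and the \emph{total influence} is $\I[f]:=\sum_i\Inf_i[f]$. Parseval's identity $\E[g^2]=\sum_S\hat g(S)^2$ gives
\begin{equation}\label{eq:parseval}
\Inf_i[f]=\sum_{S\ni i}\hat f(S)^2,\qquad \I[f]=\sum_S|S|\hat f(S)^2\le\deg(f).
\end{equation}
Fixing $x_j$ to a random value $b$ removes the influence of $j$ and preserves every other influence on average, so
\begin{equation}\label{eq:Irest}
\E_b\,\I[f_{j=b}]=\I[f]-\Inf_j[f].
\end{equation}

\section{Bounds on the number of variables}\label{sec:bounds}

\subsection{Overview}

To prove (\ref{eq:deg}) we bound a total weight $\W(f)$ by an absolute constant. The argument of Nisan and Szegedy gives $\W(f)\le\I[f]$, and we improve on this by comparing the rates at which the two sides decrease under restriction. Fixing a variable of a degree $k$ maxonomial costs at most $2^{1-k}$ in weight, on average. While $\W(f)>4$, the variable can be chosen so that the total influence drops by at least $2/(k(k-1))$. Each unit of influence therefore pays for at most $k(k-1)2^{-k}$ units of weight. The total influence never exceeds $k$, and these rates have a finite sum.

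\subsection{Weights and restrictions}

The material in this subsection is from \cite{NS} and \cite{CHS}; our weights are twice those of \cite{CHS}. For a real function $g$ put $w(g):=2^{-\deg(g)}$, with $w(0):=0$. For Boolean $f$ put
\[
\W(f):=\sum_{i\in[n]}w(\partial_if).
\]

\begin{fact}\label{weight}
For every real function $g$ and every $H\subseteq[n]$, we have $w(g)\le\E_{\alpha\in\{\pm1\}^H}\,w(g_\alpha)$. In particular, $w(g)\le\Pr[g\ne0]$.
\end{fact}

\begin{proof}
By iteration it suffices to treat $H=\{j\}$, and we may assume $g\ne0$. If both restrictions are nonzero, neither has larger degree than $g$. If $g_{j=-b}=0$, then $g=\frac{1+bx_j}{2}\,g_{j=b}$, so $w(g_{j=b})=2w(g)$. The last claim is the case $H=[n]$.
\end{proof}

A relevant variable has weight at least $2^{1-\deg(f)}$, with equality if it lies in a maxonomial. Together with Fact~\ref{weight} and (\ref{eq:parseval}), this gives
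\begin{equation}\label{eq:chain}
n(f)\cdot2^{1-\deg(f)}\le\W(f)\le\I[f]\le\deg(f),
\end{equation}
which already contains (\ref{eq:NS}). Now let $f$ have degree $k$, and let $H$ be a subset of a maxonomial. Applying Fact~\ref{weight} to $\partial_if$ for each $i\notin H$, we get
\begin{equation}\label{eq:Wrest}
\W(f)\le|H|\cdot2^{1-k}+\E_{\alpha\in\{\pm1\}^H}\,\W(f_\alpha).
\end{equation}

\subsection{Degree}

The following lemma is the new ingredient.

\begin{lem}\label{key}
Let $f$ be a Boolean function of degree $k\ge2$. Every maxonomial $M$ of $f$ contains a variable $j$ with
\[
\Inf_j[f]\ge\frac{\W(f)}{2k(k-1)}.
\]
\end{lem}

\begin{proof}
We claim that for each relevant $i$ there is some $j\in M\setminus\{i\}$ with $\partial_j\partial_if\ne0$. If $i\in M$, any other $j\in M$ will do. If $i\notin M$ and the claim fails, then $\partial_if$ does not depend on the variables in $M$. Choose a point where $\partial_if=\sigma\in\{\pm1\}$, fix the variables outside $M\cup\{i\}$ as at that point, and set $x_i=1$. Wherever $\partial_if=\sigma$ and $x_i=1$ we have $f=\sigma$. So the restricted function is constant, contrary to Fact~\ref{survive}.

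For such a pair $i,j$, the function $\partial_j\partial_if$ takes values in $\{0,\pm\frac12,\pm1\}$ and has smaller degree than $\partial_if$. By Fact~\ref{weight},
\[
\E[(\partial_j\partial_if)^2]\ge\tfrac14\Pr[\partial_j\partial_if\ne0]\ge\tfrac14\,w(\partial_j\partial_if)\ge\tfrac12\,w(\partial_if).
\]
Summing over the relevant $i$ and using Parseval's identity,
\[
\tfrac12\W(f)\le\sum_{j\in M}\sum_{i\ne j}\E[(\partial_j\partial_if)^2]
=\sum_{j\in M}\sum_{S\ni j}(|S|-1)\hat f(S)^2
\le(k-1)\sum_{j\in M}\Inf_j[f].
\]
Since $|M|=k$, the lemma follows.
\end{proof}

Put $c_k:=k(k-1)2^{-k}$. Let $\varphi$ be the continuous function on $[0,\infty)$ that equals $t$ for $t\in[0,4]$ and has slope $c_k$ on $[k-1,k]$ for each integer $k\ge5$. We have $c_5=\frac58<1$ and $c_{k+1}/c_k=\frac{k+1}{2(k-1)}<1$ for $k\ge5$, so $\varphi$ is increasing and concave. Since $\sum_{k\ge2}c_k=4$ and $c_2+c_3+c_4=2$,
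\[
\varphi(t)<4+\sum_{k\ge5}c_k=6\qquad\text{for all }t.
\]

\begin{theorem}\label{thm:deg}
Every Boolean function $f$ satisfies $\W(f)\le\varphi(\I[f])$. Hence $\W(f)<6$ and $n(f)<3\cdot2^{\deg(f)}$.
\end{theorem}

\begin{proof}
We induct on $n(f)$. If $\W(f)\le4$, as is the case for constant $f$, then (\ref{eq:chain}) gives $\W(f)=\varphi(\W(f))\le\varphi(\I[f])$.

Otherwise $k:=\deg(f)\ge5$, again by (\ref{eq:chain}). Lemma~\ref{key} provides a variable $j$ in a maxonomial with $\Inf_j[f]\ge\frac{2}{k(k-1)}$, that is, with $2^{1-k}\le c_k\Inf_j[f]$. Then
\begin{align*}
\W(f)&\le c_k\Inf_j[f]+\E_b\,\W(f_{j=b})&&\text{by (\ref{eq:Wrest}) with }H=\{j\}\\
&\le c_k\Inf_j[f]+\E_b\,\varphi(\I[f_{j=b}])&&\text{by induction}\\
&\le c_k\Inf_j[f]+\varphi(\I[f]-\Inf_j[f])&&\text{by concavity and (\ref{eq:Irest})}\\
&\le\varphi(\I[f]).
\end{align*}
The last step holds because $\I[f]\le k$ and $\varphi$ has slope at least $c_k$ throughout $[0,k]$. The bound on $n(f)$ now follows from (\ref{eq:chain}).
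\end{proof}

\noindent\textbf{Remark:} Fixing an influential variable and tracking the drop in total influence is a familiar device in the study of decision trees; see for instance \cite{BLT}. What makes it effective here is that Lemma~\ref{key} finds such a variable among those of least positive weight.

\subsection{Certificate complexity}

A \emph{subcube} of codimension $k$ is the set of points with prescribed values in $k$ coordinates, which we say it \emph{fixes}. The next proof is Tuza's method of deleting private points \cite{Tuza}. Nagy and Patk\'os \cite[Section 3]{NP} noted that the method applies to weakly cross-intersecting set pairs, which are disjoint subcubes in another language.

\begin{lem}\label{cubes}
A family of pairwise disjoint subcubes, each of codimension at most $k$, fixes at most $2^k-1$ distinct coordinates in total.
\end{lem}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. Pass to a minimal subfamily that fixes the same set of coordinates. Each member now fixes a coordinate that no other member fixes. Enlarge each member by freeing one such coordinate.

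Two subcubes are disjoint exactly when they fix a common coordinate to opposite values, so the enlarged subcubes are still pairwise disjoint. Each has codimension at most $k-1$, so by volume there are at most $2^{k-1}$ of them. Thus at most $2^{k-1}$ coordinates were freed, and by induction at most $2^{k-1}-1$ remain fixed.
\end{proof}

\begin{theorem}\label{thm:cert}
Every Boolean function $f$ satisfies $n(f)<\frac12\cdot4^{C(f)}$.
\end{theorem}

\begin{proof}
We may assume $f$ is nonconstant. For each relevant $i$, choose $x$ with $f(x)\ne f(x^i)$, and certificates $A$ at $x$ and $B$ at $x^i$ of size at most $C(f)$. Both contain $i$. Let $Q_i$ be the subcube of points that agree with $x$ on $A\cup B$; its codimension is at most $2C(f)-1$. Every $y\in Q_i$ has $f(y)=f(x)$ and $f(y^i)=f(x^i)$. So $f$ is constant on $Q_i$, and sensitive to $i$ at each of its points.

If $Q_i$ does not fix the relevant coordinate $j$, then $f$ is sensitive to $j$ nowhere on $Q_i$ and everywhere on $Q_j$, so $Q_i\cap Q_j=\emptyset$. Go through the relevant coordinates in order, and keep $Q_j$ whenever no subcube kept so far fixes $j$. The subcubes kept are pairwise disjoint, and between them they fix every relevant coordinate. Lemma~\ref{cubes} gives $n(f)\le2^{2C(f)-1}-1$.
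\end{proof}

Certificates also give the monotone bound in terms of degree. As in \cite{Wellens}, we restrict a certificate and gain from the restrictions that become constant. The simplification is that for a monotone function, any maxonomial serves as a certificate for both values.

\begin{theorem}\label{thm:mondeg}
Every monotone $f$ satisfies $\W(f)<\frac52$, and hence $n(f)<\frac54\cdot2^{\deg(f)}$.
\end{theorem}

\begin{proof}
Let $u_k:=1+\sum_{t=3}^k(t-1)2^{1-t}$, with $u_k=1$ for $k\le2$. This sequence is nondecreasing and stays below $1+\sum_{m\ge2}m2^{-m}=\frac52$. We show by induction on $k=\deg(f)$ that $\W(f)\le u_k$. For $k\le1$ this follows from (\ref{eq:chain}).

Let $k\ge2$ and let $M$ be a maxonomial. For each assignment $y$ to the other variables, $f(\cdot,y)$ is monotone and, by Fact~\ref{survive}, nonconstant. So setting all of $M$ to $1$ makes $f\equiv1$, and setting all of $M$ to $-1$ makes $f\equiv-1$.

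If $k=2$, it follows that $f(1,-1,y)+f(-1,1,y)=-4\hat f(M)\ne0$ for every $y$. The two terms are then equal and independent of $y$. So $f$ depends only on $M$, and $\W(f)=1$.

Now let $k\ge3$. By Fact~\ref{survive}, a maxonomial disjoint from $M$ would survive in the two constant restrictions. So $M$ meets every maxonomial, and $\deg(f_\alpha)\le k-1$ for all $\alpha\in\{\pm1\}^M$. Two of these $2^k$ restrictions have $\W(f_\alpha)=0$. Using (\ref{eq:Wrest}) and $u_{k-1}\ge1$,
\[
\W(f)\le k2^{1-k}+(1-2^{1-k})u_{k-1}\le u_{k-1}+(k-1)2^{1-k}=u_k.\qedhere
\]
\end{proof}

\subsection{Sensitivity}

\begin{coro}\label{cor:sens}
Every monotone $f$ satisfies $n(f)<\frac12\cdot4^{s(f)}$.
\end{coro}

\begin{proof}
By Theorem~\ref{thm:cert} it suffices to recall Nisan's proof \cite{Nisan} that $C(f)\le s(f)$. If $f(x)=1$, take a minimal $y\le x$ with $f(y)=1$. The set $\{i:y_i=1\}$ is a certificate at $x$, and $f$ is sensitive at $y$ to each of its elements. The case $f(x)=-1$ is symmetric.
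\end{proof}

\subsection{Decision tree depth}

\begin{theorem}\label{thm:DT}
Every monotone $f$ satisfies $n(f)\le\frac14\cdot2^{\DT(f)}+2$.
\end{theorem}

The proof, in the Appendix, uses Wellens' recursion. We shorten its derivation by splitting into cases according to the number of variables shared by the two subtrees, rather than the sizes of their certificates. Theorems~\ref{thm:deg}, \ref{thm:cert}, \ref{thm:mondeg} and \ref{thm:DT} and Corollary~\ref{cor:sens} together give Theorem~\ref{main}.

\section{Open problems and future directions}\label{sec:open}

\noindent\textbf{The constant for degree:} The best constant in (\ref{eq:deg}) now lies between $\frac32$ and $3$. Lemma~\ref{key} is tight for the function $\frac12(x_1+x_2)x_3+\frac12(x_1-x_2)x_4$, in which every influence is $\frac12$ and $\W=2$. Can it be improved substantially for large $k$?

\medskip
\noindent\textbf{Sensitivity of general functions:} Wellens conjectures that $n(f)=O(4^{s(f)})$ without monotonicity. Our proof of Theorem~\ref{thm:cert} needs a large subcube on which a given variable is always sensitive. Is there a version of Lemma~\ref{cubes} for the less structured sets that a bound on sensitivity provides?

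\appendix
\section{Appendix: monotone decision trees}

Let $R_d$ be the maximum of $n(f)$ over monotone $f$ with $\DT(f)\le d$, so that $R_0=0$ and $R_1=1$. A nonconstant function is \emph{canalizing} if it can be made constant by fixing one variable.

\begin{fact}\label{canal}
If $g$ is monotone and canalizing and $\DT(g)\le d$, then $n(g)\le R_{d-1}+1$.
\end{fact}

\begin{proof}
Suppose $g_{a=b}\equiv\sigma$. A tree for $g$ must query $x_a$ on every input where $g=-\sigma$. To evaluate $g_{a=-b}$, run an optimal tree, skip its queries to $x_a$, and answer $\sigma$ if it has not finished after $d-1$ queries. Thus $\DT(g_{a=-b})\le d-1$, and $\Rel(g)\subseteq\Rel(g_{a=-b})\cup\{a\}$.
\end{proof}

\begin{lem}[Wellens \cite{Wellens}]\label{recursion}
For $d\ge2$, we have $R_d\le\max\{R_{d-1}+1,\ 2R_{d-1}-2,\ 2R_{d-2}+2\}$.
\end{lem}

\begin{proof}
Let $f$ be monotone and nonconstant with $\DT(f)\le d$. Let $g\le h$ be the two subfunctions at the root of an optimal tree. If either is constant, then $n(f)\le R_{d-1}+1$. Otherwise put $K:=\Rel(g)\cap\Rel(h)$, and let $p\in\{0,1,2\}$ count how many of $g$ and $h$ are canalizing. We claim that $|K|+p\ge3$.

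Once $K$ is fixed, $g$ and $h$ depend on disjoint sets of variables. Since $g\le h$, every assignment to $K$ therefore makes $g\equiv-1$ or $h\equiv1$. As $g$ and $h$ are monotone and nonconstant, setting all of $K$ to $-1$ must do the former, and setting all of $K$ to $1$ must do the latter. So $K\ne\emptyset$, and if $|K|=1$ then $p=2$. If $K=\{a,a'\}$, consider the assignment $x_a=1$, $x_{a'}=-1$. By monotonicity, either $x_{a'}=-1$ alone makes $g\equiv-1$, or $x_a=1$ alone makes $h\equiv1$. Hence $p\ge1$, and the claim is proved.

By the claim and Fact~\ref{canal},
\[
n(f)\le1+n(g)+n(h)-|K|\le n(g)+n(h)+p-2\le2\max\{R_{d-1},\,R_{d-2}+2\}-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DT}]
Lemma~\ref{recursion} gives $R_2\le2$, $R_3\le4$ and $R_4\le6$, so $R_d\le2^{d-2}+2$ for $d\le4$. For $d\ge5$, induction bounds the three terms in the lemma by $2^{d-3}+3$, $2^{d-2}+2$ and $2^{d-3}+6$. None of these exceeds $2^{d-2}+2$.
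\end{proof}

\end{document}
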